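\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\PP}{\mathscr P}
\newcommand{\HH}{\mathscr H}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{The symmetric Brunn--Minkowski inequality on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^n$. We prove that if $K,L$ are symmetric convex sets and $P,Q$ are parallel symmetric strips with $\sigma(P)=\sigma(K)$ and $\sigma(Q)=\sigma(L)$, then
$$\sigma(K+L)\geq\sigma(P+Q),$$
and we determine the equality cases. The same inequality follows for every rotationally invariant log-concave measure. The main step is a sharp isoperimetric inequality: a subset of a spherical zone has at least the perimeter of a zone with the same width and the same measure.
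\end{abstract}

\section{Introduction}

A Brunn--Minkowski inequality for a measure $\mu$ bounds $\mu(\alpha A+\beta B)$ from below in terms of $\mu(A)$ and $\mu(B)$. Its best possible form usually names a family of sets for which the bound is attained. For Lebesgue measure these are homothetic convex bodies. For the standard Gaussian measure $\gamma_n$ they are parallel half-spaces, by the inequality of Ehrhard and Borell \cite{Ehr83,Bor03}.

Half-spaces are not symmetric, so one expects more for origin symmetric convex sets. Eskenazis and Moschidis \cite{EM21} proved that $\gamma_n^{1/n}$ is concave on this class, as asked by Gardner and Zvavitch \cite{GZ10}. Their inequality is strict for distinct bodies. They therefore asked for an optimal function of the measure, ideally one for which some nontrivial symmetric pairs give equality.

We do not settle their question, which concerns convex combinations. We solve the corresponding problem for Minkowski \emph{sums}, and we do so for the uniform probability measure $\sigma$ on $\Sp^{n-1}$, from which the Gaussian case follows. Throughout, convex sets are closed and nonempty, $B_2^n$ is the closed unit ball, and $\sigma(A)$ stands for $\sigma(A\cap\Sp^{n-1})$. A symmetric strip is a set $\{x:|\langle x,e\rangle|\leq s\}$ with $|e|=1$. We measure a Borel set $A\subseteq\R^n$ by the half-width of an equivalent strip:
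$$\Theta(A)=\psi^{-1}(\sigma(A)),\qquad\text{where}\quad\psi(s)=\sigma(\{|x_1|\leq s\}),\quad s\in[0,1].$$

\begin{theorem}\label{thm:bm}
Let $n\geq2$ and let $K,L$ be symmetric convex sets in $\R^n$. Then
\begin{equation}\label{eq:bm}
\Theta(K+L)\geq\min\{1,\ \Theta(K)+\Theta(L)\}.
\end{equation}
If $\Theta(K),\Theta(L)>0$ and $\Theta(K)+\Theta(L)<1$, then equality holds if and only if there are parallel symmetric strips $P,Q$ with $K\cap B_2^n=P\cap B_2^n$ and $L\cap B_2^n=Q\cap B_2^n$.
\end{theorem}

The function $\psi^{-1}$ is optimal in the sense of \cite{EM21}. Indeed, suppose that $\xi$ is increasing and that $\xi\circ\sigma$ is superadditive on pairs with $\Theta(K)+\Theta(L)\leq1$. Testing on strips shows that $\xi\circ\psi$ is superadditive, so the inequality for $\xi$ is a consequence of \eqref{eq:bm}.

\subsection{Strips in Brunn--Minkowski theory}
The power-type inequality of \cite{EM21} was extended to rotationally invariant log-concave measures by Cordero-Erausquin and Rotem \cite{CR23}. By \cite{Sar16,LMNZ17}, its extension to all even log-concave measures follows from the log-Brunn--Minkowski inequality, a proof of which was recently announced in \cite{OAI26}. For the question of the optimal function, Livshyts \cite{Liv24} has conjectured an answer built from round cylinders. None of these results applies to $\sigma$, which satisfies no Brunn--Minkowski inequality for convex combinations at all (see Section \ref{sec:remarks}).

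Strips are the extremal sets in the S-inequality of Lata{\l}a and Oleszkiewicz \cite{LO99}, which states that their Gaussian measure grows slowest under dilation. The Gaussian analogue of \eqref{eq:bm} follows quickly from that theorem and the log-concavity of $\gamma_n$. Dilation problems for rotationally invariant measures go back to Sudakov and Zalgaller \cite{SZ74}, who treated $n\leq3$; see \cite[Section~5]{Lat02}. They correspond to the case of \eqref{eq:bm} in which $L$ is a dilate of $K$. On the sphere there is no log-concavity with which to pass from dilates to general pairs. We use instead an isoperimetric inequality for arbitrary measurable sets.

\subsection{Isoperimetry for sets of bounded width}
Let $\vartheta(x)=\arcsin\langle x,e\rangle$ be the latitude with respect to a unit vector $e$. A \emph{zone} is a set $Z=\{s\leq\vartheta\leq t\}\subseteq\Sp^{n-1}$ with $-\frac\pi2\leq s<t\leq\frac\pi2$, and its \emph{width} is $t-s$. Zones need not be symmetric, and a cap of radius $r$ is a zone of width $r$. We write $\Per$ for the perimeter on $\Sp^{n-1}$ and $\HH$ for the $(n-2)$-dimensional Hausdorff measure, both divided by the volume of the sphere.

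\begin{theorem}\label{thm:iso}
Let $n\geq3$ and let $E$ be a measurable subset of a zone $Z\subseteq\Sp^{n-1}$, with $0<\sigma(E)<1$. Let $E^*$ be a zone with the same width as $Z$ and the same measure as $E$. If there is no such zone, let $E^*$ be a cap of measure $\sigma(E)$. Then
\begin{equation}\label{eq:iso}
\Per(E)\geq\Per(E^*).
\end{equation}
Equality holds if and only if $E$ agrees, up to a null set, with $Z$ or with a cap.
\end{theorem}

Thus every zone minimizes perimeter among all sets of the same measure which fit in a zone of the same width. For $Z=\Sp^{n-1}$ this is the classical isoperimetric inequality. In general $E^*$ lies closer to a pole than $Z$ does and is not contained in $Z$.

The closest earlier result is the Gaussian inequality behind \cite{LO99} (see \cite[Theorem~5.2]{Lat02}): among symmetric convex sets of given measure, strips minimize the product of width and boundary measure. The idea of passing through the inradius is taken from there. An isoperimetric inequality for subsets of equatorial zones of $\Sp^2$ was proved by Campi, Gardner and Gronchi \cite{CGG12}.

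Our proof applies the volume estimate of Heintze and Karcher \cite{HK78} to an extremal set, as Gromov did \cite{Gro99}, and uses it at second order, in the spirit of Bavard and Pansu \cite{BP86}. The additional ingredient is to treat the width as a second variable. Extremality with respect to the width forces a definite part of the boundary to lie on $\partial Z$. There the mean curvature is known, and this improves the volume estimate enough to give a contradiction.

\subsection{Beyond the sphere}
The inequality passes from spheres to their log-concave mixtures.

\begin{corollary}\label{cor}
Let $n\geq2$ and let $\mu$ be a probability measure on $\R^n$ with density $e^{-W(|x|)}$, where $W:[0,\infty)\to(-\infty,\infty]$ is convex and nondecreasing. Let $K,L$ be symmetric convex sets and $P,Q$ parallel symmetric strips with $\mu(P)=\mu(K)\in(0,1)$ and $\mu(Q)=\mu(L)\in(0,1)$. Then $\mu(K+L)\geq\mu(P+Q)$.
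\end{corollary}

Theorem \ref{thm:iso} is proved in Section \ref{sec:iso}, and Theorem \ref{thm:bm} and Corollary \ref{cor} in Section \ref{sec:bm}. Section \ref{sec:remarks} contains complements.

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

Put $m=n-2\geq1$. The latitude has density $\phi(t)=c_n\cos^mt$ on $[-\frac\pi2,\frac\pi2]$, and we set $\phi=0$ elsewhere. The parallel $\{\vartheta=t\}$ has measure $\HH(\{\vartheta=t\})=\phi(t)$, and $\operatorname{div}\nabla\vartheta=-m\tan\vartheta$. Mean curvature means the sum of the principal curvatures with respect to the outer normal. Let $\kappa(r)$ be the measure of a cap of radius $r$, with $\kappa(r)=1$ for $r\geq\pi$.

We use two classical facts.

\smallskip\noindent{\bf (I)} Caps minimize perimeter among subsets of $\Sp^{n-1}$ of given measure, and they are the only minimizers up to null sets (see e.g.\ \cite{BDF17}).

\smallskip\noindent{\bf (R)} Let $E\subseteq\Sp^{n-1}$ have finite perimeter. Suppose there are $\Lambda,r_0>0$ such that
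$$\Per(E)\leq\Per(F)+\Lambda\,\sigma(E\triangle F)$$
whenever $E\triangle F$ lies in a ball of radius $r_0$. Then $E$ agrees almost everywhere with the closed set $\operatorname{supp}(\mathbf 1_E\sigma)$, by which we replace it. The set $\partial_{\rm reg}E$ of boundary points near which $E$ is a domain of class $C^{1,\alpha}$ satisfies $\Per(E)=\HH(\partial_{\rm reg}E)$. It contains every point of $E$ which lies on the boundary of an open ball disjoint from $E$.

\smallskip
In stereographic coordinates, (R) is Tamanini's regularity theorem for almost minimizers \cite{Tam84}; see also \cite[Part~III]{Mag12}. Its last assertion holds because a minimizing cone contained in a half-space is a half-space \cite[Theorem~15.5]{Giu84}.

\subsection{The profile of zones}
For $b\geq0$ and $\beta>0$ let
$$V(b,\beta)=\int_{b-\beta}^{b+\beta}\phi(t)\dd t .$$
This function is strictly decreasing in $b$ as long as $0<V<1$. Hence for $a\in(0,1)$ with $a\leq V(0,\beta)$ there is a unique $b\geq0$ with $V(b,\beta)=a$, and it depends continuously on $(a,\beta)$. Define
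$$\PP(a,\beta)=\phi(b+\beta)+\phi(b-\beta).$$
If $Z$ has width $2\beta$, then $\Per(E^*)=\PP(\sigma(E),\beta)$. For $a\leq\kappa(2\beta)$ we have $b+\beta\geq\frac\pi2$, and $\PP(a,\beta)$ is the perimeter of a cap of measure $a$. The function $\PP$ is smooth on the open set
$$\Omega=\{(a,\beta):\ 0<\beta<\tfrac\pi2,\ \ \kappa(2\beta)<a<V(0,\beta)\},$$
which corresponds to $0<b<\frac\pi2-\beta$. On $\Omega$ we write
\begin{equation}\label{eq:notation}
p_\pm=\phi(\beta\pm b),\qquad H_\pm=-m\tan(\beta\pm b),\qquad
\tau=\frac{p_+p_-(H_--H_+)}{p_--p_+}>0,\qquad\lambda=\partial_a\PP.
\end{equation}
Here $p_\pm$ and $H_\pm$ are the measures and the mean curvatures of the two boundary components of $E^*$.

\begin{lemma}\label{lem:profile}
On $\Omega$ we have
\begin{equation}\label{eq:profile}
p_+(\lambda-H_+)=p_-(\lambda-H_-)=\tau,\qquad\partial_\beta\PP=-2\tau .
\end{equation}
For fixed $a$, the function $\beta\mapsto\PP(a,\beta)$ is nonincreasing, and $\beta\mapsto\PP(a,\beta)\tan\beta$ is nondecreasing for $\beta<\frac\pi2$.
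\end{lemma}

\begin{proof}
We have $\partial_\beta p_\pm=H_\pm p_\pm$ and $\partial_bp_\pm=\pm H_\pm p_\pm$, while $\partial_\beta V=p_++p_-$ and $\partial_bV=p_+-p_-$. Therefore
$$\lambda=\frac{H_-p_--H_+p_+}{p_--p_+},\qquad\partial_\beta\PP=H_+p_++H_-p_--\lambda(p_++p_-),$$
and \eqref{eq:profile} follows.

For $a\leq\kappa(2\beta)$ the profile does not depend on $\beta$. So it remains to check that $2\tau/\PP\leq1/(\sin\beta\cos\beta)$ on $\Omega$. Let $C_\pm=\cos(\beta\pm b)$. Then $H_--H_+=m\sin2b/(C_+C_-)$ and $\sin2\beta\sin2b=C_-^2-C_+^2$. Hence
$$\frac{\tau\sin2\beta}{p_++p_-}=\frac{m(C_+C_-)^{m-1}(C_-^2-C_+^2)}{C_-^{2m}-C_+^{2m}}
=\frac{m(C_+C_-)^{m-1}}{\sum_{i=0}^{m-1}C_-^{2i}C_+^{2(m-1-i)}}\leq1$$
by the arithmetic--geometric mean inequality.
\end{proof}

We will also need to truncate sets along a parallel.

\begin{lemma}\label{lem:cut}
If $F$ has finite perimeter and avoids a neighbourhood of the north pole, then for $|u|<\frac\pi2$,
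$$\Per(F\cap\{\vartheta\leq u\})\leq\Per(F)+m\int_{F\cap\{\vartheta>u\}}\tan\vartheta\dd\sigma .$$
\end{lemma}

\begin{proof}
For almost every $u$, the left hand side equals $\Per(F;\{\vartheta<u\})+\HH(F\cap\{\vartheta=u\})$. The divergence theorem for the unit field $\nabla\vartheta$ on $F\cap\{\vartheta>u\}$ gives
$$-m\int_{F\cap\{\vartheta>u\}}\tan\vartheta\dd\sigma\leq\Per(F;\{\vartheta>u\})-\HH(F\cap\{\vartheta=u\}).$$
This proves the claim for almost every $u$. Lower semicontinuity of the perimeter extends it to every $u$.
\end{proof}

\subsection{Sets attaining a shifted bound}
For $\eta\geq0$ consider the following statement.
\begin{equation}\tag{$*_\eta$}
\begin{gathered}
\text{For every zone of width $2\beta$ and every subset $F$ of it with $0<\sigma(F)<1$,}\\
\Per(F)\geq\PP(\sigma(F),\beta+\eta).
\end{gathered}
\end{equation}
Inequality \eqref{eq:iso} is $(*_0)$, and $(*_{\pi/2})$ holds by (I). The next proposition is the heart of the proof.

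\begin{proposition}\label{prop:touch}
Let $n\geq4$ and assume $(*_\eta)$. Let $E$ be a subset of a zone $Z$ of width $2\beta$, and put $a=\sigma(E)$ and $\beta'=\beta+\eta$. If $(a,\beta')\in\Omega$ and $\Per(E)=\PP(a,\beta')$, then $\eta=0$ and $\sigma(E)=\sigma(Z)$.
\end{proposition}

\begin{proof}
Suppose that $\eta>0$ or $\sigma(E)<\sigma(Z)$. Let $b$ and the quantities in \eqref{eq:notation} be evaluated at $(a,\beta')$, so that $\Per(E)=p_++p_-$. After a reflection, $Z=\{s\leq\vartheta\leq t\}$ with $s=b_0-\beta$, $t=b_0+\beta$ and $b_0\geq0$. We have $a\leq V(b_0,\beta)\leq V(b_0,\beta')$, and one of these inequalities is strict. Hence $b>b_0$. In particular $b_0+\beta<b+\beta'<\frac\pi2$, so $Z$ contains neither pole.

The walls $W_1=\{\vartheta=t\}$ and $W_2=\{\vartheta=s\}$ of $Z$ have mean curvatures
$$H_1=-m\tan(\beta+b_0),\qquad H_2=-m\tan(\beta-b_0).$$
The function $\tan(\beta+b)+\tan(\beta-b)=2\sin2\beta/(\cos2\beta+\cos2b)$ is strictly increasing in $\beta$ and in $b\geq0$ on the region $b+\beta<\frac\pi2$. Therefore
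\begin{equation}\label{eq:walls}
H_1+H_2>H_++H_-.
\end{equation}

\smallskip\noindent{\it Step 1: regularity.}
We check the hypothesis of (R). Let $E\triangle F$ lie in a closed ball of small radius $r_0$. If the ball misses $Z$, then $\Per(F)\geq\Per(E)$. Otherwise $F$ stays at a fixed distance from the poles. Lemma \ref{lem:cut}, applied at both walls, then gives
$$\Per(F\cap Z)\leq\Per(F)+\Lambda_1\sigma(F\setminus Z).$$
By $(*_\eta)$ and the smoothness of $\PP$ near $(a,\beta')$,
$$\Per(F\cap Z)\geq\PP(\sigma(F\cap Z),\beta')\geq\Per(E)-\Lambda_2\sigma(E\triangle F).$$
Since $F\setminus Z\subseteq E\triangle F$, (R) applies, and we may take $E\subseteq Z$ closed.

Every point of $E\cap W_i$ is touched by a cap disjoint from $E$. It is therefore regular, and the outer normal of $E$ there is that of $Z$. Put
$$A_i=\HH(E\cap W_i),\qquad\Sigma=\partial_{\rm reg}E\setminus(W_1\cup W_2),$$
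so that $\Per(E)=A_1+A_2+\HH(\Sigma)$. By $(*_\eta)$, the set $E$ minimizes $\Per(F)-\PP(\sigma(F),\beta')$ among subsets $F$ of $Z$. The first variation formula shows that $\Sigma$ has constant mean curvature $\lambda$ in the weak sense. By elliptic regularity, $\Sigma$ is smooth.

\smallskip\noindent{\it Step 2: the contact sets are large.}
We claim that
\begin{equation}\label{eq:contact}
\lambda>H_i\quad\text{and}\quad A_i(\lambda-H_i)\geq\tau,\qquad i=1,2.
\end{equation}
Let $F_\e=E\cap\{\vartheta\leq t-\e\}$ and $v(\e)=a-\sigma(F_\e)$. Since $E$ is closed, Fatou's lemma applied to its sections by parallels gives $\limsup_{\e\to0}v(\e)/\e\leq A_1$. By Lemma \ref{lem:cut},
$$\Per(F_\e)\leq\Per(E)-H_1v(\e)+O(\e^2).$$
On the other hand, $F_\e$ lies in a zone of width $2\beta-\e$. So $(*_\eta)$ and \eqref{eq:profile} give
$$\Per(F_\e)\geq\PP\big(a-v(\e),\beta'-\tfrac\e2\big)=\Per(E)-\lambda v(\e)+\tau\e+O(\e^2).$$
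Thus $(\lambda-H_1)v(\e)\geq\tau\e+O(\e^2)$. As $\tau>0$, this proves \eqref{eq:contact} for $i=1$. The other wall is treated in the same way.

\smallskip\noindent{\it Step 3: an upper bound for neighbourhoods of $E$.}
Let $E_\e$ be the closed geodesic $\e$-neighbourhood of $E$, and set
$$U(\e)=\sigma(E_\e),\qquad J_H(r)=\Big(\cos r+\frac Hm\sin r\Big)^m .$$
Take a point $y$ at distance $r\in(0,\e]$ from $E$ and a point $x\in E$ nearest to it. By (R), $x$ is regular, so $y=\exp_x(r\nu(x))$, where $\nu$ is the outer normal.

If $x\in W_i$, the Jacobian of the normal exponential map at $(x,r)$ equals $J_{H_i}(r)$. If $x\in\Sigma$, it equals $\prod_{j=1}^m(\cos r+k_j\sin r)$, where the $k_j$ are the principal curvatures. These factors are nonnegative, because the open ball of radius $r$ about $y$ misses $E$. The product is then at most $J_\lambda(r)$ by the arithmetic--geometric mean inequality. For small $\e$, the area formula yields
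$$U(\e)-a\leq\int_0^\e\Big(\Per(E)J_\lambda-\sum_{i=1}^2A_i\,(J_\lambda-J_{H_i})\Big)\dd r .$$
For $H<\lambda$ define $D_H=(J_\lambda-J_H)/(\lambda-H)$, which is nonnegative for small $r$. By \eqref{eq:contact},
\begin{equation}\label{eq:upper}
U(\e)-a\leq\int_0^\e\big(\Per(E)J_\lambda-\tau(D_{H_1}+D_{H_2})\big)\dd r .
\end{equation}
For the model zone we have $\phi(\beta'\pm b+r)=p_\pm J_{H_\pm}(r)$. Hence \eqref{eq:profile} gives the identity
\begin{equation}\label{eq:model}
V(b,\beta'+\e)-a=\int_0^\e\big(\Per(E)J_\lambda-\tau(D_{H_+}+D_{H_-})\big)\dd r .
\end{equation}
From $J_H(r)=1+Hr+\frac12\big(\frac{m-1}mH^2-m\big)r^2+O(r^3)$ we get
$$D_H(r)=r+\frac{m-1}{2m}(\lambda+H)r^2+O(r^3).$$
Subtracting \eqref{eq:model} from \eqref{eq:upper}, we find
\begin{equation}\label{eq:third}
U(\e)-V(b,\beta'+\e)\leq-\frac{(m-1)\tau}{6m}\,(H_1+H_2-H_+-H_-)\,\e^3+O(\e^4).
\end{equation}
Since $m\geq2$, the right hand side is negative for small $\e>0$ by \eqref{eq:walls}.

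\smallskip\noindent{\it Step 4: a lower bound.}
The coarea formula for the distance from $E$ gives $U(\e)=a+\int_0^\e\Per(E_r)\dd r$. For small $r$, the set $E_r$ lies in a zone of width $2(\beta+r)$. Thus $(*_\eta)$ implies
$$U'(r)\geq\PP(U(r),\beta'+r)\qquad\text{for almost every small }r .$$
The function $r\mapsto V(b,\beta'+r)$ solves the corresponding differential equation and has the same initial value $a$. Since $\PP$ is Lipschitz near $(a,\beta')$, Gr\"onwall's lemma gives $U(\e)\geq V(b,\beta'+\e)$ for small $\e$. This contradicts \eqref{eq:third}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:iso} for $n\geq4$]
The function $\PP$ is continuous, and it is nonincreasing in its second variable. So there is a least $\eta\in[0,\frac\pi2]$ for which $(*_\eta)$ holds. Suppose that $\eta>0$ and take $\eta_k\uparrow\eta$ with $\eta_k<\eta$. There are zones $Z_k$ of width $2\beta_k$, which we may assume to have a common axis, and sets $E_k\subseteq Z_k$ of measure $a_k\in(0,1)$ such that
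$$\Per(E_k)<\PP(a_k,\beta_k+\eta_k)\leq2\phi(0).$$
By (I), we have $a_k>\kappa(2\beta_k+2\eta_k)$, and in particular $\beta_k+\eta_k<\frac\pi2$.

Along a subsequence, the zones $Z_k$ converge to a zone $Z$ of width $2\beta$, and the sets $E_k$ converge in $L^1$ to a set $E\subseteq Z$ of measure $a$. With $\beta'=\beta+\eta\leq\frac\pi2$, we have
$$0<\kappa(2\beta')\leq a\leq V(0,\beta)<V(0,\beta')\leq1 .$$
In particular $Z$ is nondegenerate. Lower semicontinuity and $(*_\eta)$ give $\Per(E)=\PP(a,\beta')$.

If $a=\kappa(2\beta')$, then $E$ is a cap of radius $2\beta'$ by (I). On a cap of radius $r\leq\pi$ the latitude ranges over an interval of length at least $r$, so such a cap does not fit in $Z$. Hence $a>\kappa(2\beta')$, which means that $(a,\beta')\in\Omega$. Proposition \ref{prop:touch} now gives $\eta=0$, a contradiction. This proves \eqref{eq:iso}.

Suppose that equality holds in \eqref{eq:iso}, and let $a=\sigma(E)$. If $a\leq\kappa(2\beta)$, then $E$ is a cap by (I). If $a=V(0,\beta)$, then $\sigma(E)=\sigma(Z)$. In the remaining case $(a,\beta)\in\Omega$, and Proposition \ref{prop:touch} with $\eta=0$ again gives $\sigma(E)=\sigma(Z)$. Conversely, $Z$ gives equality, and so does any cap contained in $Z$, since its radius is at most $2\beta$.
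\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso} for $n=3$]
By (I) we may assume that $a=\sigma(E)>\kappa(2\beta)$. Then $Z=\{s\leq\vartheta\leq t\}$ contains neither pole; again write $s=b_0-\beta$ and $t=b_0+\beta$. Since $\phi=\frac12\cos$, we have $a=\cos b\sin\beta$ and $\PP(a,\beta)=\cos b\cos\beta=a\cot\beta$. Consider the vector field $z(\vartheta)\nabla\vartheta$ with
$$z(\vartheta)=\frac{\sin\vartheta\cos\beta-\sin b_0}{\sin\beta\cos\vartheta}.$$
Its divergence equals $\cot\beta$, and
$$1-z=\frac{2\cos\frac{\vartheta+s}2\sin\frac{t-\vartheta}2}{\sin\beta\cos\vartheta},\qquad
1+z=\frac{2\cos\frac{\vartheta+t}2\sin\frac{\vartheta-s}2}{\sin\beta\cos\vartheta}.$$
So $|z|\leq1$ on $Z$, with strict inequality in the interior. The divergence theorem gives $a\cot\beta\leq\Per(E)$. Equality forces $E$ to have no perimeter in the connected interior of $Z$, so that $E=Z$ up to a null set.
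\end{proof}

\section{Proof of Theorem \ref{thm:bm}}\label{sec:bm}

Let $h_K$ be the support function of a symmetric convex set $K$, and let $w_K=\min_{\Sp^{n-1}}h_K$ be its inradius. If $w_K<\infty$, then $K$ contains $w_KB_2^n$ and lies in a symmetric strip of half-width $w_K$. In particular $\Theta(K)\leq w_K$. The next lemma says that the ratio $\Theta(K)/w_K$ can only increase when a ball is added to $K$.

\begin{lemma}\label{lem:ball}
Let $K$ be a symmetric convex set with $\sigma(K)>0$ and $w=w_K<1$. For every $\e>0$,
\begin{equation}\label{eq:ball}
\Theta(K+\e B_2^n)\geq\min\Big\{1,\ \frac{w+\e}{w}\,\Theta(K)\Big\}.
\end{equation}
If equality holds and both sides are less than $1$, then $\Theta(K)=w$.
\end{lemma}

\begin{proof}
Write $E=K\cap\Sp^{n-1}$, $a=\sigma(E)$, $w=\sin\beta$ and $\Theta(K)=\sin\beta_0$. Then $0<\beta_0\leq\beta<\frac\pi2$, and $E$ lies in a symmetric zone of width $2\beta$. We first note that
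\begin{equation}\label{eq:tan}
\Per(E)\tan\beta\geq2\phi(\beta_0)\tan\beta_0,\qquad\text{with equality only if }\beta=\beta_0.
\end{equation}
For $n\geq3$, Theorem \ref{thm:iso} and Lemma \ref{lem:profile} give
$$\Per(E)\tan\beta\geq\PP(a,\beta)\tan\beta\geq\PP(a,\beta_0)\tan\beta_0=2\phi(\beta_0)\tan\beta_0.$$
The symmetric set $E$ is not a cap, so equality forces it to fill the zone, that is, $\beta=\beta_0$. For $n=2$ we have $\phi=\frac1\pi$. A symmetric subset of the circle with measure in $(0,1)$ has at least four boundary points, so $\Per(E)\geq\frac2\pi$ and \eqref{eq:tan} holds again.

Let $0<\delta<1-w$ and $\rho=\arcsin(w+\delta)-\arcsin w$. We claim that the geodesic neighbourhood $E_\rho$ is contained in $K+\delta B_2^n$. Take $y\in E_\rho$ and a unit vector $\theta$, and put $h=h_K(\theta)\geq w$. We must show that $\langle y,\theta\rangle\leq h+\delta$, which is clear if $h+\delta\geq1$. Otherwise, the triangle inequality on the sphere and the convexity of $\arcsin$ on $[0,1]$ give
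$$\arcsin\langle y,\theta\rangle\leq\arcsin h+\rho\leq\arcsin(h+\delta).$$

The lower outer Minkowski content of a closed set is at least its perimeter. Hence
$$\liminf_{\delta\downarrow0}\frac{\sigma(K+\delta B_2^n)-\sigma(K)}{\delta}\geq\frac{\Per(E)}{\cos\beta}.$$
Let $f(\e)=\Theta(K+\e B_2^n)$. Since $\psi'(\sin\beta_0)=2\phi(\beta_0)/\cos\beta_0$, it follows from \eqref{eq:tan} that
\begin{equation}\label{eq:dini}
\liminf_{\delta\downarrow0}\frac{f(\delta)-f(0)}\delta\geq\frac{\Per(E)\cos\beta_0}{2\phi(\beta_0)\cos\beta}\geq\frac{\sin\beta_0}{\sin\beta}=\frac{f(0)}{w},
\end{equation}
and the last inequality is strict unless $\Theta(K)=w$.

The set $K+\e B_2^n$ has inradius $w+\e$. Applying \eqref{eq:dini} to it shows that the nondecreasing function $\log f$ has derivative at least $1/(w+\e)$ for almost every $\e\in(0,1-w)$. Therefore $f(\e)/(w+\e)$ is nondecreasing on $[0,1-w)$. For $\e\geq1-w$ we have $f(\e)=1$. This proves \eqref{eq:ball}.

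In the case of equality described in the statement, we have $\e<1-w$ and the ratio is constant on $[0,\e]$. Then \eqref{eq:dini} is a chain of equalities, so $\Theta(K)=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bm}]
The set $K+L$ contains both $K$ and $L$. So we may assume that $\Theta(K),\Theta(L)>0$ and $w_K,w_L<1$. Exchanging the two sets if necessary, we may also assume that
$$\frac{\Theta(K)}{w_K}\geq\frac{\Theta(L)}{w_L}.$$
Since $K+L\supseteq K+w_LB_2^n$, Lemma \ref{lem:ball} gives
\begin{equation}\label{eq:chain}
\Theta(K+L)\geq\min\Big\{1,\ \Theta(K)+\frac{w_L}{w_K}\Theta(K)\Big\}\geq\min\{1,\ \Theta(K)+\Theta(L)\}.
\end{equation}

Suppose that $\Theta(K+L)=\Theta(K)+\Theta(L)<1$. Then the two ratios above are equal, and the equality case of Lemma \ref{lem:ball} shows that both equal $1$. Let $P\supseteq K$ and $Q\supseteq L$ be symmetric strips of half-widths $w_K$ and $w_L$. As $K$ is closed and $\sigma(K)=\sigma(P)$, it contains $P\cap\Sp^{n-1}$. Hence it contains the convex hull of this set, which is $P\cap B_2^n$. The same holds for $L$ and $Q$.

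Now apply Lemma \ref{lem:ball} to $K+w_LB_2^n$ and to $L+w_KB_2^n$. Up to null sets, these two subsets of $K+L$ fill symmetric zones of measure $\psi(w_K+w_L)=\sigma(K+L)$, around the axes of $P$ and $Q$ respectively. The two axes must therefore coincide.

Conversely, suppose that $K\cap B_2^n=P\cap B_2^n$ and $L\cap B_2^n=Q\cap B_2^n$ for parallel strips of half-widths less than $1$. Convexity gives $K\subseteq P$ and $L\subseteq Q$. Thus $K+L\subseteq P+Q$, and \eqref{eq:bm} is an equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $A$ is symmetric and convex and $t\geq1$, then $tA\supseteq A+(t-1)w_AB_2^n$. So Lemma \ref{lem:ball} implies
\begin{equation}\label{eq:dil}
\Theta(tA)\geq\min\{1,t\,\Theta(A)\}.
\end{equation}
In polar coordinates,
$$\mu(A)=\int_\R\sigma(e^{-s}A)\,q(s)\dd s,\qquad q(s)=|\Sp^{n-1}|\,e^{ns-W(e^s)}.$$
The function $q$ is log-concave. It is positive to the left of some $s_1\in(-\infty,\infty]$ and vanishes to the right of it.

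Put $\Delta(s)=\sigma(e^{-s}K)-\sigma(e^{-s}P)$, which vanishes for $s$ near $-\infty$. By \eqref{eq:dil}, if $\Delta(s)\geq0$ then $\Delta\geq0$ on $(-\infty,s]$. Hence there is $s_0\in(-\infty,\infty]$ such that $\Delta\geq0$ to the left of $s_0$ and $\Delta<0$ to its right. For $t\geq1$,
$$\mu(tK)-\mu(tP)=\int_\R\Delta(s)\,q(s+\log t)\dd s .$$
If $s_0\geq s_1$, the integrand is nonnegative. If $s_0<s_1$, we use the standard sign change argument. The ratio $q(s+\log t)/q(s)$ is nonincreasing on $(-\infty,s_1)$, so the integral is at least
$$\frac{q(s_0+\log t)}{q(s_0)}\int_\R\Delta(s)q(s)\dd s=0.$$
In both cases $\mu(tK)\geq\mu(tP)$, and likewise $\mu(tL)\geq\mu(tQ)$.

Choose $\alpha\in(0,1)$ with $P/\alpha=Q/(1-\alpha)=P+Q$. By the log-concavity of $\mu$ \cite{Pre73},
$$\mu(K+L)\geq\mu\Big(\frac K\alpha\Big)^\alpha\mu\Big(\frac L{1-\alpha}\Big)^{1-\alpha}\geq\mu(P+Q).\qedhere$$
\end{proof}

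\section{Further remarks}\label{sec:remarks}

\noindent{\bf 1.} Theorem \ref{thm:bm} and \eqref{eq:dil} show that
$$\Theta(\alpha K+\beta L)\geq\min\{1,\ \alpha\Theta(K)+\beta\Theta(L)\}\qquad\text{for all }\alpha,\beta\geq1 .$$
These are the only positive coefficients for which the inequality always holds, as one sees from the pair $B_2^n$, $\{0\}$.

For convex combinations, no increasing function of $\sigma$ can be concave. Let $K_i$ be the convex hull of $\frac12B_2^n$ and $\pm\frac{11}{10}e_i$, for $i=1,2$. Both sets have positive $\sigma$-measure, but $\frac12(K_1+K_2)$ lies in the open unit ball.

\smallskip
\noindent{\bf 2.} For $p\in(0,1]$ let $K+_pL$ be the largest convex set whose support function is at most $(h_K^p+h_L^p)^{1/p}$. The function $h\mapsto(h^p+w_L^p)^{1/p}-h$ is nondecreasing, so
$$K+_pL\supseteq K+\e B_2^n,\qquad\text{where }\ \e=(w_K^p+w_L^p)^{1/p}-w_K .$$
The proof of \eqref{eq:chain} then gives
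$$\Theta(K+_pL)^p\geq\min\{1,\ \Theta(K)^p+\Theta(L)^p\}.$$

\smallskip
\noindent{\bf 3.} For convex combinations in Gauss space, the question of \cite{EM21} and the conjecture of \cite{Liv24} are not resolved by our method, which can only enlarge sets. We record an elementary substitute, which may be known, and which is an equality for strips. Let $\Phi$ be the standard normal distribution function and, for $n\geq2$, put
$$\widetilde\gamma(K)=\tfrac12\gamma_n(K)+\tfrac12\gamma_{n-1}(K\cap e_1^\perp).$$
Then $\Phi^{-1}\circ\widetilde\gamma$ is concave on symmetric convex sets under Minkowski combinations.

To see this, let $M=\alpha K+(1-\alpha)L$, and let $u_K(s)$ be the Gaussian measure of the section of $K$ at $x_1=s$. This function is even and log-concave, hence nonincreasing on $[0,\infty)$. Write $s_+=\max\{s,0\}$. Since $(\alpha s+(1-\alpha)t)_+\leq\alpha s_++(1-\alpha)t_+$, Ehrhard's inequality for the sections gives
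$$\Phi^{-1}\big(u_M((\alpha s+(1-\alpha)t)_+)\big)\geq\alpha\Phi^{-1}\big(u_K(s_+)\big)+(1-\alpha)\Phi^{-1}\big(u_L(t_+)\big),$$
with the convention $\infty-\infty=-\infty$. By the functional form of Ehrhard's inequality \cite{Bor03}, the same inequality holds for the $\gamma_1$-integrals of the three functions. Finally, $\int u_K(s_+)\dd\gamma_1(s)=\widetilde\gamma(K)$. For the strip $\{|x_1|\leq r\}$ one has $\Phi^{-1}\circ\widetilde\gamma=r$, so such strips give equality.

\end{document}
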